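# Exact ranks of sandwich semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolinka et al. gave lower bounds for the ranks of the regular and idempotent-generated subsemigroups of a sandwich semigroup, and showed that they are attained under a condition called MI-domination. We replace these bounds by exact formulae that do not need this condition. We also determine the rank of the sandwich semigroup itself. The formulae cover every finite sandwich semigroup with a sandwich-regular sandwich element, and many infinite ones. As an application we compute the three ranks in the partition category.

## 1. Introduction

Generation always means generation as a semigroup. We write $\operatorname{rank}(V:F)$ for the least size of a set $X$ with $\langle F\cup X\rangle=V$. We write $\mathbb E(V)$ for the subsemigroup generated by the idempotents of $V$, and idrank for the least size of a generating set of idempotents.

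A $\mathscr J$-class $J$ of $V$ is *stable* if, for $x\in J$ and $y\in V$,
$$xy\in J\Rightarrow xy\mathrel{\mathscr R}x,\qquad yx\in J\Rightarrow yx\mathrel{\mathscr L}x.$$
Such a class is a $\mathscr D$-class, and for $x,y\in J$ we have $xy\in J$ if and only if $L_x\cap R_y$ contains an idempotent. A semigroup is stable if all its $\mathscr J$-classes are. Finite semigroups are stable.

### Previous results

Let $S$ be a locally small category or partial semigroup, and let $a\in S_{ji}$. The *sandwich semigroup* $S_{ij}^a$ is $S_{ij}$ with the product $x\star y=xay$. Suppose that $a$ is *sandwich-regular*, meaning that $a$ and all elements of $aS_{ij}a$ are regular. Then $P=\operatorname{Reg}(S_{ij}^a)$ is a subsemigroup, and it maps onto a regular monoid $W$ with underlying set $aS_{ij}a$ [1, Section 2]. The preimage in $P$ of the group of units $G$ of $W$ is a rectangular group, say of dimensions $r_0\times l_0$.

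The main rank theorems of [1, Section 3] are
$$\operatorname{rank}P\ \ge\ \operatorname{rank}(W:G)+\max(r_0,l_0,\operatorname{rank}G)\quad\text{if $W\setminus G$ is an ideal},\tag{1}$$
$$\operatorname{rank}\mathbb E(P)\ \ge\ \operatorname{rank}\mathbb E(W)+\max(r_0,l_0)-1,\tag{2}$$
and the analogue of (2) for idempotent rank. Equality holds if $P$ is *MI-dominated*, meaning that every idempotent lies below a mid-identity in the natural order. For $S_{ij}^a$ itself, [1, Section 5] gives only a rough lower bound.

East [5] proved analogous results for principal one-sided ideals. Exact ranks are known for categories of transformations [2], matrices [3] and Brauer diagrams [4]. The rank calculations in [4] use special properties of the Brauer category and do not cover the partition category. For a single finite principal factor, the rank was determined by Gray and Ruškuc [6, 7], and Gray [8] gave criteria for it to equal the idempotent rank.

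### Setting

Throughout, **$T$ is a semigroup with an idempotent $b$ such that $xby=xy$ for all $x,y\in T$, and the monoid $W=bTb$ is regular.** The map $x\mapsto\bar x=bxb$ is a homomorphism onto $W$ that fixes $W$, and
$$xyz=x\bar yz\qquad(x,y,z\in T).\tag{3}$$

This covers $T=S_{ij}^a$ and $T=P$. Take for $b$ an inverse of $a$; then $x\mapsto axa$ identifies $b\star T\star b$ with the monoid $W$ above. It also covers $T=\mathbb E(P)$, whose local monoid $\mathbb E(W)$ is regular by FitzGerald's theorem [9].

If $T$ is not finitely generated, its rank is $|T|$. **We therefore assume that $T$ is finitely generated.** Every element is $\le_{\mathscr R}$-below a generator. Hence $T$ has finitely many maximal $\mathscr R$-classes, and every element lies below one of them. The same holds for $\mathscr L$.

We use the following data.

* $Q$ is the set of non-regular elements of $T$, and $F=\{\bar x:x\in Q\}$.
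* $\nu(T)$ is the number of subsets of $Q$ that are maximal $\mathscr R$-classes or maximal $\mathscr L$-classes of $T$.
* The *load* $\rho(R)$ of an $\mathscr R$-class $R$ of $W$ is the number of maximal $\mathscr R$-classes of $T$ that are regular and map into $R$. The load $\lambda(L)$ of an $\mathscr L$-class is defined dually. A $\mathscr J$-class of $W$ is *loaded* if it contains a class of positive load.

For a $\mathscr J$-class $J$ of $W$, put
$$U_J=\big\langle F\cup\{w\in W:J_w>J\}\big\rangle,\qquad d_J=\min\{|A|:A\subseteq J\subseteq\langle U_J\cup A\rangle\}.$$
A set $\mathcal A$ of $\mathscr R$-classes in $J$ is *spanning* if every $\mathscr R$-class in $J$ contains $uR$ for some $R\in\mathcal A$ and $u\in U_J^1=U_J\cup\{b\}$. Define
$$\rho_J^*=\sum_{R\subseteq J}\rho(R)+\min_{\mathcal A\text{ spanning}}\big|\{R\in\mathcal A:\rho(R)=0\}\big|,$$
and define $\lambda_J^*$ dually. For finite $J$, the minimum counts the source components without load in the digraph of the left action of $U_J$ on the $\mathscr R$-classes of $J$.

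### New results

**Theorem A.** *Suppose that $W$ is stable, or that $T$ is regular and every loaded $\mathscr J$-class is stable. Then*
$$\operatorname{rank}T=\nu(T)+\operatorname{rank}(W:F)+\sum_{J\text{ loaded}}\max(0,\ \rho_J^*-d_J,\ \lambda_J^*-d_J).$$

For $T=S_{ij}^a$ this is an exact formula for the rank of the sandwich semigroup. For regular $T$ it gives the exact error in (1) and (2).

**Corollary B.** *Let $T$ be regular, with all loaded classes stable. Let $G$ be the group of units of $W$, and let $r_0,l_0$ be the numbers of $\mathscr R$- and $\mathscr L$-classes of $T$ that map into $G$. Then*
$$\operatorname{rank}T=\operatorname{rank}(W:G)+\max(r_0,l_0,\operatorname{rank}G)+\sum_{J\ne G\text{ loaded}}\max(0,\ \rho_J^*-d_J,\ \lambda_J^*-d_J).$$
*In particular, the bound (1) or (2), for $T=P$ or $T=\mathbb E(P)$ respectively, is attained if and only if $\rho_J^*,\lambda_J^*\le d_J$ for every loaded $J\ne G$.*

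If $T$ is MI-dominated and $W\setminus G$ is an ideal, then $G$ is the only loaded class, since every mid-identity maps to $b$. This class is stable. So Corollary B contains the finitely generated equality cases of (1) and (2), with no extra hypothesis.

We prove two further results.

* **Theorem C** (Section 5) is an exact min–max formula for $\operatorname{idrank}\mathbb E(P)$ in the finite case.
* **Theorem D** (Section 6) gives the ranks of $S_{ij}^a$, $P$ and $\mathbb E(P)$ in the partition category, for every sandwich element with at least two transversals. There the true rank can exceed the bound (1) by a superexponential factor.

The main tool is an exchange lemma (Lemma 4), which moves generators into prescribed $\mathscr R$- and $\mathscr L$-classes.

## 2. Reduction to the local monoid

**Lemma 1.**

(a) *An element $x\in T$ is regular if and only if $x\in xT\cap Tx$. Hence the regular elements form a subsemigroup.*

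(b) *Let $x,y\in T$ be regular, and suppose $\bar x\mathrel{\mathscr R}w\mathrel{\mathscr L}\bar y$ in $W$. Then some $z\in R_x\cap L_y$ has $\bar z=w$. If $w$ is idempotent, $z$ can be chosen idempotent.*

(c) *If $T$ is regular and $\bar x$ is a unit, then $R_x$ and $L_x$ are maximal.*

(d) *If $W$ is stable, so is $T$.*

*Proof.* (a) Suppose $x=sx=xt$, and choose $w\in W$ with $\bar xw\bar x=\bar x$. By (3),
$$xwx=s(xwx)t=s\bar xt=sxt=x.$$
The converse is clear, and the condition $x\in xT\cap Tx$ is preserved by products.

(b) Choose idempotents $e\in R_x$ and $f\in L_y$, and put $z=ewf$. Since $\bar ew=w=w\bar f$, we have $\bar z=w$. Write $\bar e=ws$ with $s\in W$. Then $zse=e(wfs)e=e\bar ee=e$, so $z\mathrel{\mathscr R}e$. Dually $z\mathrel{\mathscr L}f$. Finally, $z^2=ew\bar f\bar ewf=ew^2f$.

(c) Suppose $x\le_{\mathscr R}e$ with $e$ idempotent, and choose $w\in W$ with $\bar xw=\bar e$. Then $xwe=e(xw)e=e\bar ee=e$. So $R_x$ is maximal, and dually so is $L_x$.

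(d) Suppose $x=sxyt$ with $s,t\in T^1$. We show that $x\in xyT^1$; the other half of stability is dual. We may assume $s\in T$. Put $v=yt$, so that $x=s\bar xv$ and $\bar x=\bar s^2\bar x\bar v^2$. Stability of $W$ gives $w\in W$ with $\bar x=\bar x\bar v^2w$. Then
$$xvwv=s(\bar xv^2w)v=s\bar xv=x.\qquad\blacksquare$$

We work with finite tuples, allowing repeated entries. A tuple in $W$ *meets the loads* if it has at least $\rho(R)$ entries in each $\mathscr R$-class $R$, and at least $\lambda(L)$ entries in each $\mathscr L$-class $L$. The next result needs no stability. Its use of (3) develops the argument for the MI-dominated case in [1].

**Proposition 2.** *The relative rank $\operatorname{rank}(T:Q)$ is the least length of a tuple in $W$ that meets the loads and, together with $F$, generates $W$. If $T$ is idempotent-generated, then $Q=\varnothing$, and $\operatorname{idrank}T$ is the least length of such a tuple of idempotents.*

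*Proof.* Every generating set of $T$ meets every maximal $\mathscr R$-class: consider the first factor in a factorisation of an element of the class. Dually, it meets every maximal $\mathscr L$-class. So if $X\cup Q$ generates $T$, the tuple $(\bar x)_{x\in X}$ has the stated properties.

Conversely, take such a tuple. Assign the regular maximal $\mathscr R$-classes of $T$ to distinct entries, so that each class maps into the $\mathscr R$-class of its entry. Independently, do the same for $\mathscr L$. By Lemma 1(b), each entry $w$ lifts to an element lying in the classes assigned to it. (If no $\mathscr R$-class is assigned, take $x=w$ in that lemma, and similarly for $\mathscr L$.)

Let $Y$ consist of these lifts together with $Q$. Then $Y$ meets every maximal $\mathscr R$- and $\mathscr L$-class, and $\langle Y\rangle$ maps onto $W$. Let $t=tt't$ be regular. Write $t=ys=s'z$ with $y,z\in Y$ and $s,s'\in T^1$. Choose $v\in\langle Y\rangle$ with the same image in $W$ as $st's'$. By (3),
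$$t=y(st's')z=yvz\in\langle Y\rangle.$$
Hence $Y$ generates $T$.

The last assertion follows from the same argument, Lemma 1(a), and the last sentence of Lemma 1(b). ∎

The definitions of $U_J$ and $d_J$ make sense for any semigroup $V$ with a subset $F$. Call a tuple in $J$ *complete* if its entries together with $U_J$ generate a subsemigroup containing $J$. Thus $d_J$ is the least length of a complete tuple. The following observation is standard.

**Lemma 3.** *Suppose a tuple together with $F$ generates $V$. Then its entries in $J$ form a complete tuple, and replacing them by any complete tuple in $J$ preserves generation. Hence $\operatorname{rank}(V:F)=\sum_Jd_J$ whenever the left side is finite.*

*Proof.* Every factor of an element lies in or above the $\mathscr J$-class of that element. So the entries in $J$ are complete, and $U_J$ lies in the subsemigroup generated by $F$ and the entries outside $J$. ∎

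## 3. The exchange lemma

**Lemma 4.** *Let $J$ be a stable $\mathscr J$-class of $W$, and let $k\ge1$. Let $\alpha$ and $\beta$ be non-negative integer functions on the $\mathscr R$-classes and the $\mathscr L$-classes of $J$, each with sum $k$. The following are equivalent.*

(i) *Some complete tuple has exactly $\alpha(R)$ entries in each $R$ and exactly $\beta(L)$ entries in each $L$.*

(ii) *We have $k\ge d_J$, and the supports of $\alpha$ and $\beta$ are spanning.*

*Proof.* We use two facts about $\mathscr R$-classes $R,R'$ in $J$.

**(F1)** *Some $w\in J$ satisfies $wR'\subseteq R$.*

Take an idempotent $e\in R'$ and any $w\in R\cap L_e$. Then $we=w$, and $\mathscr R$ is a left congruence.

**(F2)** *If $w\in W$ and $wR'\subseteq R$, then each $x\in R$ equals $wx'$ for some $x'\in R'\cap L_x$.*

Take $y\in R'$, write $x=wyt$, and put $x'=yt$. Then $x\le_{\mathscr J}x'\le_{\mathscr J}y$, so $x'\in J$. Stability gives $x'\mathrel{\mathscr R}y$ and $x'\mathrel{\mathscr L}x$.

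(i)⇒(ii). Let $(x_1,\dots,x_k)$ be complete. Certainly $k\ge d_J$. Given $R$, choose $w\in J$ with $wx_1\in R$. Write $w$ as a product of entries and elements of $U_J$, and locate the first entry in the resulting expression for $wx_1$. This gives $wx_1=ux_tz$ with $u\in U_J^1$ and $z\in W$. By stability $ux_t\in R$, so $uR_{x_t}\subseteq R$. Thus the support of $\alpha$ is spanning, and dually so is that of $\beta$.

(ii)⇒(i). Start with any complete tuple $(x_1,\dots,x_k)$. We give it the distribution $\alpha$ without changing the $\mathscr L$-class of any entry. The dual procedure then gives it the distribution $\beta$ without changing any $\mathscr R$-class.

*Step 1.* By (F2), each entry can be written $x_t=ux_t'$, where $u\in U_J^1$, $x_t'\mathrel{\mathscr L}x_t$, and the $\mathscr R$-class of $x_t'$ is in the support of $\alpha$. Replace each $x_t$ by $x_t'$. The tuple remains complete.

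*Step 2.* Suppose the distribution is not yet $\alpha$. Then some class $R$ has more than $\alpha(R)$ entries, and some class $R'$ has fewer than $\alpha(R')$. By Step 1 we have $\alpha(R)\ge1$, so $x_s,x_t\in R$ for some $s\ne t$.

Consider words over the alphabet $U_J\sqcup\{X_1,\dots,X_k\}$, where the letter $X_h$ has value $x_h$. By (F1) and completeness, some word has a value $w$ with $wR'\subseteq R$. Choose a shortest such word.

We claim that $X_s$ and $X_t$ can occur in this word only as its first letter. Indeed, a suffix beginning with either letter has value $xv$, where $x\in R$ and $v\in W$. For $y\in R'$ we have
$$wy\le_{\mathscr J}xvy\le_{\mathscr J}x,$$
so $xvy\in R$ by stability. By minimality, the suffix is the whole word.

Hence one of the two letters, say $X_t$, does not occur at all. By (F2), $x_t=wx'$ with $x'\in R'\cap L_{x_t}$. Since $w$ is a product of the other entries and elements of $U_J$, replacing $x_t$ by $x'$ preserves completeness.

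This moves one entry from a class with a surplus to a class with a deficit, and all entries remain in classes in the support of $\alpha$. After finitely many repetitions, the distribution is $\alpha$. ∎

## 4. Proofs of Theorem A and Corollary B

**Lemma 5.** *If $T$ is regular or $W$ is stable, then $\operatorname{rank}T=\nu(T)+\operatorname{rank}(T:Q)$.*

*Proof.* The regular case is trivial. Otherwise $T$ is stable by Lemma 1(d), so each $\mathscr J$-class $K$ of $T$ is contained in $Q$ or disjoint from it.

Apply Lemma 3 to $(T,\varnothing)$ and to $(T,Q)$. A regular class contributes equally to both sums, because any non-regular factor of one of its elements lies strictly above it. A non-regular class $K$ contributes $0$ to the second sum. We compute its contribution $d_K$ to the first.

No product of two elements of $K$ lies in $K$. So if $x,y\in K$ and $y=sxt$, each of $s,t$ is absent or lies strictly above $K$. Hence $d_K\le1$, and $d_K=0$ exactly when $U_K$ meets $K$.

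If $x\in K$ and $x\notin Tx$, then $L_x=\{x\}$, and therefore $K=R_x$. There are now two cases.

* Suppose $K$ contains a maximal $\mathscr R$-class $R_x$. An equation $x=sx$ would give $s\mathrel{\mathscr R}x$ and make $x$ regular. So $x\notin Tx$ and $K=R_x$. Every generating set meets this class, so $d_K=1$. The case of a maximal $\mathscr L$-class is dual.
* Suppose $K$ contains no maximal class of either kind, and let $x\in K$. By Lemma 1(a) and symmetry, we may assume $x\notin Tx$. Write $x=yz$ with $y>_{\mathscr R}x$. Stability gives $y\notin K$. It also gives $z\notin K$, since $z\mathrel{\mathscr L}x$ would imply $x\in Tx$. So $d_K=0$.

The non-regular classes therefore contribute exactly $\nu(T)$. ∎

*Proof of Theorem A.* Let $c_J$ be the least length of a complete tuple in $J$ that meets the loads within $J$. By Proposition 2 and Lemmas 3 and 5,
$$\operatorname{rank}T=\nu(T)+\sum_Jc_J.\tag{4}$$

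If $J$ is not loaded, then $c_J=d_J$. If $J$ is loaded, it is stable and the tuple must be non-empty. A function $\alpha\ge\rho$ on the $\mathscr R$-classes of $J$, with spanning support and sum $k$, exists exactly when $k\ge\rho_J^*$. The dual statement holds for $\beta\ge\lambda$. So Lemma 4 gives
$$c_J=\max(d_J,\rho_J^*,\lambda_J^*)\qquad(J\text{ loaded}).\tag{5}$$
Since $\sum_Jd_J=\operatorname{rank}(W:F)$, the theorem follows. ∎

*Proof of Corollary B.* Here $F=\varnothing$ and $\nu(T)=0$. By Lemma 1(c), the $\mathscr J$-class of the identity of $W$ is loaded. It is therefore stable, and so equals $G$. Hence $d_G=\operatorname{rank}G$ and $\sum_{J\ne G}d_J=\operatorname{rank}(W:G)$. Lemma 1(c) also gives $\rho_G^*=r_0$ and $\lambda_G^*=l_0$. Now apply (4) and (5). ∎

Stability cannot simply be omitted from Theorem A: the bicyclic monoid has rank $2$ but no finite spanning set. Proposition 2 still applies in such cases.

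## 5. Idempotent rank

In this section $T$ is finite and idempotent-generated. Then so is $W$, and $F=\varnothing$.

For each $\mathscr J$-class $J$ of $W$ we define a digraph $\Gamma_J$. It extends the Graham–Houghton graph [10] by recording the loads and, as in [11], the action of the higher classes.

The *row vertices* are the $\mathscr R$-classes $R\subseteq J$, together with $\rho(R)$ extra copies of each $R$. The *column vertices*, taken disjoint from these, are the $\mathscr L$-classes $L\subseteq J$, together with $\lambda(L)$ extra copies of each $L$. There are three kinds of arcs.

1. There is an *idempotent arc* from a column vertex to a row vertex whenever their underlying classes share an idempotent. The arc is labelled by that idempotent.
2. Among the original vertices there are arcs $R\to R'$ if $uR'\subseteq R$ for some $u\in U_J$, arcs $L\to L'$ if $Lu\subseteq L'$ for some $u\in U_J$, and arcs $R\to L$ if $U_J$ meets $R\cap L$.
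3. There are arcs from $R$ to each extra copy of $R$, and from each extra copy of $L$ to $L$.

A *directed cut* is the set of arcs leaving a non-empty proper set of vertices that no arc enters. Let $\kappa_J$ be the largest number of directed cuts of $\Gamma_J$ no two of which share an idempotent arc.

**Theorem C.** $\displaystyle\operatorname{idrank}T=\sum_J\kappa_J.$

We use the weighted Lucchesi–Younger theorem ([12]; see [13, Chapter 55]). Call a set of arcs a *dijoin* if adding their reverses makes the digraph strongly connected. The theorem concerns a weakly connected digraph with non-negative integer arc weights. It says that the least weight of a dijoin equals the largest size of a family of directed cuts, with repetitions allowed, that uses each arc at most as often as its weight.

*Proof.* By Proposition 2 and Lemma 3, it suffices to show that $\kappa_J$ is the least length of a complete tuple of idempotents in $J$ that meets the loads within $J$.

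*Step 1.* For a tuple $A$ of idempotents of $J$, let $\Delta(A)$ be the subgraph on the original vertices, with an added arc $R_e\to L_e$ for each entry $e$. We show that $A$ is complete if and only if $\Delta(A)$ is strongly connected.

Suppose $A$ is complete, and let $x\in J$. If $x\in U_J$, there is an arc $R_x\to L_x$. Otherwise $x=u_0e_1u_1\cdots e_ku_k$ with entries $e_h$ and $u_h\in U_J^1$. Every subproduct containing some $e_h$ lies in $J$. So, omitting trivial steps, there is a path
$$R_x=R_{u_0e_1}\to R_{e_1}\to L_{e_1}\to L_{e_1u_1}\to R_{e_2}\to\cdots\to L_{e_ku_k}=L_x.$$
Thus every row reaches every column. By regularity, every column has an arc to a row, and every row receives an arc from a column. So $\Delta(A)$ is strongly connected.

Conversely, let $V$ be generated by $U_J$ and $A$. For paths in $\Delta(A)$ starting at $R$, the following hold by induction on length:

* if the path ends at $R'$, then $vR'\subseteq R$ for some $v\in V^1$;
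* if the path ends at $L$, then $V$ meets $R\cap L$.

For an idempotent arc $L\to R'$, the inductive step holds because any $z\in R\cap L$ satisfies $zR'\subseteq R$. For every other arc, multiply on the right by the element defining the arc and use stability.

So if $\Delta(A)$ is strongly connected, $V$ meets every $\mathscr H$-class of $J$. By finiteness, $V$ contains every idempotent of $J$. Each element of $J$ is a product of idempotents lying in or above $J$, so $J\subseteq V$.

*Step 2.* A set $Z$ of idempotent arcs is a dijoin of $\Gamma_J$ if and only if its tuple $A$ of labels is complete and every extra vertex is an end of an arc of $Z$.

For necessity, note that extra rows have no outgoing arcs and extra columns have no incoming arcs. Moreover, identifying copies with originals turns the augmented digraph into $\Delta(A)$, up to loops and parallel arcs.

For sufficiency, the arcs of the third kind extend each reversed arc labelled $e$ to a path from $R_e$ to $L_e$. So the original vertices lie in one strong component, by Step 1. Each extra vertex both reaches this component and is reached from it.

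It follows that the least length we seek is the least size of a dijoin consisting of idempotent arcs.

*Step 3.* The set of all idempotent arcs is a dijoin. So $\Gamma_J$ is weakly connected, and every directed cut contains an idempotent arc. Give the idempotent arcs weight $1$, and give every other arc a weight exceeding the number of idempotent arcs. A dijoin of least weight then uses only idempotent arcs. In a family of cuts, the constraints on the idempotent arcs imply those on the other arcs. By the Lucchesi–Younger theorem, the least weight is $\kappa_J$. ∎

## 6. The partition category

Let $\mathcal P_{mn}$ be the set of partitions of $[m]\cup[n]'$, with the usual composition of diagrams. A *transversal* is a block meeting both rows, and $\operatorname{rk}x$ is the number of transversals of $x$.

A *marked partition* is a set partition with some of its blocks marked. It is *discrete* if all its blocks are singletons, and *full* if all its blocks are marked. The *top* of $x$ is the partition it induces on $[m]$, with the parts of transversals marked. The *bottom* is defined likewise. Write $\varepsilon\le\varepsilon'$ if $\varepsilon$ is obtained from $\varepsilon'$ by repeatedly merging two marked blocks or unmarking a block.

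We use the following known facts.

* The category is regular, and the reflection $x^*$ is an inverse of $x$. We have $x\le_{\mathscr R}y$ if and only if $\operatorname{top}x\le\operatorname{top}y$, and dually for $\mathscr L$. The $\mathscr J$-classes of the monoid $\mathcal P_r$ are the sets $J_q=\{x:\operatorname{rk}x=q\}$, and $J_r$ is the symmetric group $\mathfrak S_r$. See [4].
* Let $s_i$ be the identity diagram with string $i$ cut, and let $t_{ij}$ be the identity diagram with strings $i$ and $j$ joined. These $\binom{r+1}2$ idempotents generate $\mathcal P_r\setminus\mathfrak S_r$ [14]. They represent the $\mathscr R$-classes of $J_{r-1}$, and also its $\mathscr L$-classes.

Fix $\sigma\in\mathcal P_{nm}$ with $r=\operatorname{rk}\sigma\ge2$. Let $\eta$ be its top and $\theta$ its bottom, and write its transversals as $\eta_i\cup\theta_i'$ for $1\le i\le r$. Let $B_k$ and $S(k,j)$ be the Bell numbers and the Stirling numbers of the second kind. The number of marked partitions of $[m]$ with $q$ marks is
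$$M(m,q)=\sum_jS(m,j)\binom jq.$$

For a non-empty set $K$ of blocks of $\theta$, let $\|K\|$ be their total size, and put
$$C_s(K)=\sum_{\Pi\text{ a partition of }K}(-1)^{|\Pi|-1}(|\Pi|-1)!\prod_{K'\in\Pi}B_{\|K'\|+s},\qquad D(K)=C_1(K)-C_0(K).$$
Call $K$ *marked* if it contains a marked block. Define
$$\rho_q=\sum_\Pi\ \prod_{K\in\Pi\text{ marked}}D(K)\prod_{K\in\Pi\text{ unmarked}}\big(C_0(K)+qD(K)\big),\tag{6}$$
where $\Pi$ runs over the partitions of the set of blocks of $\theta$ that have exactly $q$ marked classes. Define $\lambda_q$ in the same way from $\eta$.

If $\theta$ has an unmarked non-singleton block, put $z(\theta)=0$. Otherwise put $z(\theta)=\binom k2$, where $k$ is the number of marked singletons. Define $z(\eta)$ likewise.

**Theorem D.** *Let $P=\operatorname{Reg}(\mathcal P_{mn}^\sigma)$ and $\Sigma=\sum_{q=1}^{r-2}\max(\rho_q,\lambda_q)$.*

(a) $\operatorname{rank}P=\max(\rho_r,\lambda_r,\operatorname{rank}\mathfrak S_r)+1+\max(1,\rho_{r-1},\lambda_{r-1})+\Sigma$.

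(b) $\operatorname{rank}\mathbb E(P)=\max(\rho_r,\lambda_r)+r+\max\big(\rho_{r-1}+z(\theta),\ \lambda_{r-1}+z(\eta)\big)+\Sigma$.

(c) *If $r<\min(m,n)$, then*
$$\operatorname{rank}\mathcal P_{mn}^\sigma=\sum_{q>r}q!\,M(m,q)M(n,q)+h(m,\eta)+h(n,\theta)-\delta,$$
*where*
$$h(k,\zeta)=\begin{cases}S(k,r)&\zeta\text{ discrete},\\ \binom krB_{k-r}&\zeta\text{ full},\\0&\text{otherwise},\end{cases}$$
$$\delta=\begin{cases}r^{\min(m,n)-r}&\theta,\eta\text{ both discrete},\\ \min\big(\prod_i|\theta_i|B_{|\theta_i|-1},\ \prod_i|\eta_i|B_{|\eta_i|-1}\big)&\theta,\eta\text{ both full},\\ 1&\text{one discrete, the other full},\\ 0&\text{otherwise}.\end{cases}$$

(d) *If $r=n<m$, then $\operatorname{rank}\mathcal P_{mn}^\sigma$ is $M(m,r)+1$ when $\theta$ is discrete or full, and $M(m,r)$ otherwise.*

The case $r=m<n$ is dual to (d). If $r=m=n$, then $\mathcal P_{mn}^\sigma=P$.

### 6.1 The $\mathscr R$-classes

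Factor $\sigma=\sigma_1\sigma_2$, where $\sigma_1\in\mathcal P_{nr}$ has top $\eta$ and transversals $\eta_i\cup\{i'\}$, and $\sigma_2\in\mathcal P_{rm}$ has bottom $\theta$ and transversals $\{i\}\cup\theta_i'$. Then $\sigma_1^*\sigma_1=1=\sigma_2\sigma_2^*$. Taking $b=\sigma^*$, we may identify $W$ with $\mathcal P_r$ and $\bar x$ with $\sigma_2x\sigma_1$.

By Lemma 1(a), $x$ is regular in $\mathcal P_{mn}^\sigma$ exactly when $\operatorname{rk}(x\sigma)=\operatorname{rk}(\sigma x)=\operatorname{rk}x$. Equivalently, $\operatorname{rk}\bar x=\operatorname{rk}x$.

In the sandwich semigroup, $x$ is $\mathscr R$-below $y$ exactly when $x=y$ or $\operatorname{top}x\le\operatorname{top}(y\sigma)$. For a marked partition $\varepsilon$ of $[m]$ with at most $r$ marks, put
$$R(\varepsilon)=\{x:\operatorname{top}x=\operatorname{top}(x\sigma)=\varepsilon\}.$$
This set contains $x_1\sigma_1^*$ for any $x_1\in\mathcal P_{mr}$ with top $\varepsilon$. It is an $\mathscr R$-class of the sandwich semigroup, and the elements below it are those with top at most $\varepsilon$.

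The class $R(\varepsilon)$ is regular exactly when the marked blocks of $\varepsilon$ lie in distinct blocks of the join $\varepsilon\vee\theta$, each containing a marked block of $\theta$. Call such an $\varepsilon$ *admissible*. The admissible marked partitions form a down-set, isomorphic to the poset $P/\mathscr R$.

**Lemma 6.** *Exactly $\rho_q$ maximal $\mathscr R$-classes of $P$ map into $J_q$, and their images have full tops. Exactly $z(\theta)$ of the classes $R_{t_{ij}}$ have load zero.*

*Proof.* The unmarked blocks of $\varepsilon$ form a partition of a subset of $[m]$; we call this a partial partition. Link two blocks of $\theta$ if some unmarked block of $\varepsilon$ meets both, and let $\Pi$ be the resulting partition into connected classes.

Then $\varepsilon$ is admissible exactly when each class meets at most one marked block of $\varepsilon$, and each marked block of $\varepsilon$ meets a marked class.

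An upward step from an admissible $\varepsilon$ either marks a block or splits a marked block into two marked blocks. An admissible step of the first kind exists exactly when some marked class meets no marked block of $\varepsilon$. One of the second kind exists exactly when some marked block of $\varepsilon$ meets two marked classes. So $\varepsilon$ is maximal exactly when meeting defines a bijection between its marked blocks and the marked classes.

A $k$-set has $B_k$ partitions and $B_{k+1}$ partial partitions. By Möbius inversion in the partition lattice, $C_0(K)$ counts the partitions of $\bigcup K$ that connect $K$, and $C_1(K)$ counts the partial partitions that do so. Thus $D(K)$ counts the connecting partial partitions that leave some point uncovered.

For a maximal $\varepsilon$ with $q$ marks, each marked class has uncovered points, and they lie in that class's own marked block. An unmarked class either has no uncovered points, or sends them all to one of the $q$ marked blocks. This gives (6). The top of the image in $\mathcal P_r$ is the full partition of $[r]$ induced by the marked classes.

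Finally, $D(K)>0$ if $|K|=1$. If $|K|\ge2$, then $D(K)>0$ exactly when $K$ has a non-singleton block. Indeed, we may leave one point of such a block uncovered and put all other points together, whereas an uncovered singleton block is isolated. Hence $R_{t_{ij}}$ has load zero exactly when $\theta_i$, $\theta_j$ and all unmarked blocks of $\theta$ are singletons. ∎

### 6.2 Proof of (a) and (b)

We use (4) and (5). The semigroups $P$ and $\mathbb E(P)$ are regular and have the same idempotents. So they have the same posets of $\mathscr R$- and $\mathscr L$-classes, and the same loads. Their local monoids are $\mathcal P_r$ and $\{1\}\cup(\mathcal P_r\setminus\mathfrak S_r)$.

The groups of units contribute the first terms of (a) and (b).

For $q\le r-2$ we have $J_q\subseteq U_{J_q}$. So $d_{J_q}=0$, and every single class is spanning by (F1). The contribution is $\max(\rho_q,\lambda_q)$, which is zero for $q=0$.

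It remains to treat $J=J_{r-1}$.

In (a) we have $U_J=\mathfrak S_r$. It has two orbits on the $\mathscr R$-classes of $J$, represented by $s_1$ and $t_{12}$. Hence $d_J=2$. All the load lies on the second orbit, so $\rho_J^*=1+\max(1,\rho_{r-1})$.

In (b) we have $U_J=\{1\}$, so a spanning set must contain every $\mathscr R$-class of $J$. Hence $d_J=\binom{r+1}2$ and $\rho_J^*=\rho_{r-1}+r+z(\theta)\ge d_J$.

Together with the dual values, these give the stated middle terms. When $J$ is not loaded, those terms reduce to $d_J$, as required. ∎

### 6.3 Proof of (c)

Let $T=\mathcal P_{mn}^\sigma$. An element with more than $r$ transversals is not a product. It therefore forms a non-regular maximal $\mathscr R$-class and $\mathscr L$-class by itself. The sum in (c) counts these elements.

Every other maximal $\mathscr R$-class is $R(\varepsilon)$ for some $\varepsilon$ with $r$ marks. Such a class fails to be maximal exactly when
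$$\operatorname{top}(y\sigma)=\varepsilon\quad\text{for some $y$ with }\operatorname{rk}y>r.\tag{7}$$

Number the marked blocks $\varepsilon_i$ in any way. Let $x$ have top $\varepsilon$, bottom $\eta$ and transversals $\varepsilon_i\cup\eta_i'$. Each of the following changes raises $\operatorname{rk}x$ without changing $x\sigma$.

* Join an unmarked block of $\varepsilon$ to an unmarked block of $\eta$.
* If $|\varepsilon_i|,|\eta_i|\ge2$, split $\varepsilon_i\cup\eta_i'$ into two transversals.
* If $|\varepsilon_i|\ge2$ and $\eta$ has an unmarked block $C$ with $|C|\ge2$, choose $p\in\varepsilon_i$ and $c\in C$. Repartition $\varepsilon_i\cup\eta_i'\cup C'$ into $\{p,c'\}$ and its complement.

Since $m,n>r$, one of these is available for a suitable numbering, except in two cases.

1. *$\eta$ is discrete and $\varepsilon$ is full.* Here $y$ and $y\sigma$ always induce the same partition of $[m]$. As $\varepsilon$ has only $r$ blocks, (7) fails.
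2. *$\eta$ is full and all marked blocks of $\varepsilon$ are singletons.* Here the same upper points lie in transversals of $y$ and of $y\sigma$. As $\varepsilon$ has only $r$ marked points, (7) fails.

So exactly $h(m,\eta)$ of the classes $R(\varepsilon)$ are maximal. Let $\alpha_0$ of them be regular, and define $\beta_0$ dually. By Lemma 1(a), no non-regular $R(\varepsilon)$ is also one of the dual classes. Hence
$$\nu(T)=\sum_{q>r}q!\,M(m,q)M(n,q)+h(m,\eta)+h(n,\theta)-\alpha_0-\beta_0.$$

Counting the admissible $\varepsilon$ in cases 1 and 2 gives these values of $\alpha_0$.

| | $\theta$ discrete | $\theta$ full |
|---|---|---|
| $\eta$ discrete | $r^{m-r}$ | $1$ |
| $\eta$ full | $B_{m-r}$ | $\prod_i\lvert\theta_i\rvert B_{\lvert\theta_i\rvert-1}$ |

If $\eta$ is neither discrete nor full, then $\alpha_0=0$. With the dual values, this shows that $\min(\alpha_0,\beta_0)=\delta$.

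It remains to prove $\sum_Jc_J=\max(\alpha_0,\beta_0)$. Only $G=\mathfrak S_r$ can be loaded, and its loads are $\alpha_0$ and $\beta_0$.

Let $Y$ be an unmarked block of $\theta$ if there is one. Otherwise let $Y$ consist of one point of a non-singleton block $\theta_i$. Choose $Z$ from $\eta$ in the same way, using a block $\eta_j$ in the second case. Given $w\in\mathcal P_r$, remove $Y$ and $Z'$ from their blocks in $\sigma_2^*w\sigma_1^*$, and make $Y\cup Z'$ a new block. The result $y$ has $\operatorname{rk}y=\operatorname{rk}w+1$.

If $\theta$ and $\eta$ are not both full, then $\bar y=w$ for every $w$. So $F=W$, every $d_J$ is zero, and the claim follows.

If both are full, then $\bar y=w$ whenever $i$ and $j'$ lie in one block of $w$. So $F$ contains a coset of a point stabiliser of $\mathfrak S_r$. Point stabilisers are maximal subgroups, so $d_G\le1\le\alpha_0$. Also $\mathfrak S_rF\mathfrak S_r\supseteq J_{r-1}$, so $d_J=0$ for $J\ne G$. The claim follows again. ∎

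### 6.4 Proof of (d)

Number the transversals so that $\sigma_1=1$. Now (7) is impossible, so there are $M(m,r)$ maximal $\mathscr R$-classes, of which $\rho_r$ are regular. There is one maximal $\mathscr L$-class, and it is regular.

We have $\rho_r\ge2$. Indeed, $\theta$ is admissible. We obtain a second admissible partition with $r$ marks by absorbing an unmarked block into a marked one, or by detaching an unmarked singleton from a marked block of size at least two.

Since $d_G\le2$, we get $\nu(T)+c_G=M(m,r)$. The only other possible contribution is $d_J$, where $J=J_{r-1}$.

In the next two constructions, $y$ also has the blocks $\theta_k\cup\{k'\}$ for $k\ge3$, and all remaining points are singletons. In both, $\operatorname{rk}y=r$.

* If $\theta$ has an unmarked block $C$, give $y$ the blocks $C\cup\{1'\}$ and $\theta_1\cup\theta_2\cup\{2'\}$. Then $\bar y=t_{12}s_1\in F$.
* If $\theta$ has a non-singleton block $C$, we may assume by symmetry that $C$ is unmarked or equals $\theta_2$. Choose $c\in C$, and give $y$ the blocks $\{c,1'\}$ and $((\theta_2\cup C)\setminus\{c\})\cup\{2'\}$. Then $\bar y=s_1t_{12}\in F$.

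The products of $t_{12}s_1$ and $s_1t_{12}$, in the two orders, are $t_{12}$ and $s_1$. At least one construction applies, so $d_J\le1$. If $\theta$ is neither discrete nor full, both apply and $d_J=0$.

Finally, every element of $F\cap J$ is $\sigma_2y$ for some $y$ with $\operatorname{rk}y=r$. Its bottom is discrete if $\theta$ is discrete, and full if $\theta$ is full. By stability, every element of $U_J\cap J$ is $\mathscr L$-related to an element of $(F\cap J)\mathfrak S_r$. So in these two cases $U_J$ misses $t_{12}$ or $s_1$ respectively, and $d_J=1$. ∎

### 6.5 The size of the improvement

Let $m=n=2r$, and let $\sigma$ consist of $r$ transversals, each with two upper and two lower points. Then $\rho_r=\lambda_r=3^r$, so (1) gives only
$$\operatorname{rank}P\ge3^r+2.$$

Order the blocks of $\theta$, and order the two points of each. Mark the very first point as a singleton. Pair the second point of each block with the first point of the next, and leave the very last point as an unmarked singleton. This produces $2^rr!$ distinct maximal admissible partitions with one mark. So Theorem D gives
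$$\operatorname{rank}P=1+\sum_{q=1}^r\rho_q\ >\ 2^r\,r!.$$
Already for $r=2$ we have $\rho_1=(B_5-B_3^2)-(B_4-B_2^2)=16$. The rank is then $26$, while the bound (1) is $11$.

## References

1. I. Dolinka, I. Đurđev, J. East, P. Honyam, K. Sangkhanan, J. Sanwong, W. Sommanee, *Sandwich semigroups in locally small categories I: Foundations*, Algebra Universalis 79 (2018). Section numbers refer to arXiv:1710.01890.
2. The same authors, *Sandwich semigroups in locally small categories II: Transformations*, Algebra Universalis 79 (2018); arXiv:1710.01891.
3. I. Dolinka, J. East, *Semigroups of rectangular matrices under a sandwich operation*, Semigroup Forum 96 (2018); arXiv:1503.03139.
4. I. Dolinka, I. Đurđev, J. East, *Sandwich semigroups in diagram categories*, Internat. J. Algebra Comput. 31 (2021); arXiv:1910.10286.
5. J. East, *Structure of principal one-sided ideals*, arXiv:1911.07373.
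6. R. Gray, N. Ruškuc, *Generating sets of completely 0-simple semigroups*, Comm. Algebra 33 (2005).
7. R. D. Gray, *The minimal number of generators of a finite semigroup*, Semigroup Forum 89 (2014); arXiv:1307.8280.
8. R. Gray, *Hall's condition and idempotent rank of ideals of endomorphism monoids*, Proc. Edinburgh Math. Soc. 51 (2008).
9. D. G. FitzGerald, *On inverses of products of idempotents in regular semigroups*, J. Austral. Math. Soc. 13 (1972).
10. R. L. Graham, *On finite 0-simple semigroups and graph theory*, Math. Systems Theory 2 (1968).
11. C. R. Donoven, J. D. Mitchell, W. A. Wilson, *Computing maximal subsemigroups of a finite semigroup*, J. Algebra 505 (2018); arXiv:1606.05583.
12. C. L. Lucchesi, D. H. Younger, *A minimax theorem for directed graphs*, J. London Math. Soc. (2) 17 (1978).
13. A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.
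14. J. East, *On the singular part of the partition monoid*, Internat. J. Algebra Comput. 21 (2011).
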